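\documentclass[a4paper, 12pt]{article}

\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\half}{\frac{1}{2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
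\newtheorem{LEMMA}[THEOREM]{Lemma}

\begin{document}

\begin{center}
\Large{\textbf{Triangles in symmetric spaces and the real
Ruijsenaars--Schneider--van Diejen systems}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the real hyperbolic Ruijsenaars--Schneider system, for every particle number and every coupling, by quasi-Hamiltonian reduction of the space of triangles in $GL(n,\bC)/U(n)$. This was the remaining case of Ruijsenaars' dualities without a reduction treatment. The construction yields an action of $SL(2,\bZ)$ on the phase space. We prove that this action is properly discontinuous, and that the particle positions along each orbit obey an $n$-particle version of McShane's identity. Triangles in $U(n,n)/(U(n)\times U(n))$ lead to the hyperbolic van Diejen system with five couplings. Triangles in the Grassmannian lead to a five-parameter compactified van Diejen system on $\bC\bP^n$, whose self-duality we establish.
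\end{abstract}

\tableofcontents

\section{Introduction}
The Ruijsenaars--Schneider (RS) models \cite{RS} and their $BC$-type generalizations due to van Diejen \cite{vD94, vD95} are relativistic versions of the Calogero--Moser--Sutherland systems. Since \cite{OP, KKS}, the standard way to explain the solvability of such a model has been to obtain it by reduction from a space on which the motion is free. If that space carries two free systems, the reduction also explains the action-angle duality discovered by Ruijsenaars \cite{R88, R95}. Feh\'er and Klim\v{c}\'ik carried out this program for the real $A$-type systems (see \cite{FK11, FK12} and the references there), with one exception: the self-dual hyperbolic RS model. Its complexification is a holomorphic reduction \cite{FR, Oblomkov}, but the reality conditions then have to be imposed by hand on the reduced coordinates. To our knowledge, no real space has been found whose reduction is the real model.

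The van Diejen systems are in a similar state. Real reductions are known for rational and other limiting cases \cite{Pusztai12, FM}. Pusztai and G\"orbe \cite{PG} found a Lax pair for a two-parameter hyperbolic family, and Pusztai \cite{Pusztai18} proved its self-duality by scattering theory. Lax pairs for all couplings are due to Chalykh \cite{Chalykh}, and Chalykh and Ryan \cite{CR} identified the complexified five-parameter system with a character variety introduced in \cite{EGO}. The final section of \cite{PG} names the missing derivation of the hyperbolic RS model as the obstacle to a geometric approach. It also proposes to prove the self-duality of the compactified van Diejen system by reduction. In this paper we solve both problems.

We now describe the systems in question. Throughout, $n\geq 2$, $0<\mu<\pi$ and $\tau=e^{\ri\mu}$. The hyperbolic RS system has the phase space
\be
\cP_A=\{(\lambda,\theta)\in\bR^{2n}\mid \lambda_1>\dots>\lambda_n\},
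\ee
with the symplectic form $\sum_a\dd\lambda_a\wedge\dd\theta_a$, and the Hamiltonian
\be
H_A=\sum_{a=1}^n\cosh(\theta_a)u_a,\qquad
u_a=\prod_{c\neq a}\Big(1+\frac{\sin^2\mu}{\sinh^2(\lambda_a-\lambda_c)}\Big)^{\half}.
\label{HA}
\ee
For the van Diejen system we let $j,k$ run over $\pm1,\dots,\pm n$, put $\lambda_{-a}=-\lambda_a$, and define
\be
v(x)=\frac{\sinh(\ri\mu+x)}{\sinh x},\quad
w(x)=\frac{(\cosh(2x+\ri\alpha_1)-\cos\alpha_2)(\cosh(2x+\ri\alpha_4)-\cos\alpha_3)}{\sinh^2 2x}.
\ee
Its phase space is $\cP_{BC}=\{(\lambda,\theta)\in\cP_A\mid\lambda_n>0\}$, and its Hamiltonian is
\be
H_{BC}=\sum_{a=1}^n\Big(2\cosh(\theta_a)\sqrt{V_aV_{-a}}-V_a-V_{-a}\Big),\quad
V_j=w(\lambda_j)\prod_{k\neq\pm j}v(\lambda_j-\lambda_k).
\label{HBC}
\ee
The real parameters $\alpha_k$ are related to van Diejen's couplings by
\be
\alpha_1=g_0'+g_1'+\tfrac{\pi}{2},\quad \alpha_2=g_1'-g_0'+\tfrac{\pi}{2},\quad
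\alpha_3=g_0-g_1+\tfrac{\pi}{2},\quad \alpha_4=g_0+g_1-\tfrac{\pi}{2}.
\ee
The family of \cite{PG} is given by $\alpha_1=\alpha_2=\alpha_3=\pi/2$ and $\alpha_4=\nu-\pi/2$.

The paper is organized as follows. Section \ref{S2} collects the facts we need about spaces of triangles. Their side lengths will become the positions and the actions, and a braid will become the duality map. In Section \ref{S3} we derive the system \eqref{HA} by reduction (Theorem \ref{T_RS}). For $n\mu<\pi$, Theorem \ref{T_KKS} turns this into an ordinary symplectic reduction by $U(n)$. Section \ref{S4} is devoted to the resulting action of $SL(2,\bZ)$ on $\cP_A$. Theorem \ref{T_proper} states that it is properly discontinuous, and Theorem \ref{T_McShane} gives an exact sum rule over each orbit. In Section \ref{S5} we derive the system \eqref{HBC} (Theorem \ref{T_hyp}), and prove the self-duality of its compactified version with five couplings (Theorem \ref{T_cpt}). Section \ref{S6} lists what remains open.

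\section{Preliminaries from group theory}
\label{S2}
Let $\hat G$ be a real Lie group with identity component $G$. Suppose that its Lie algebra $\mfg$ carries a non-degenerate symmetric form $\langle\,,\rangle$ invariant under $\hat G$. By a \emph{class} we mean an orbit of $G$ acting on $\hat G$ by conjugation. If $\underline\xi$ denotes the vector field generated by $e^{t\xi}$, each class carries the $2$-form
\be
\omega_U(\underline\xi,\underline\eta)=\tfrac12\big(\langle\eta,\Ad_U\xi\rangle-\langle\xi,\Ad_U\eta\rangle\big).
\ee
Take three classes $\cC_k$ with $2$-forms $\omega_k$. On $\cM=\cC_1\times\cC_2\times\cC_3$ define
\be
X=U_1U_2,\qquad Y=U_2U_3,\qquad \Phi=U_1U_2U_3,
\ee
\be
\omega=\omega_1+\omega_2+\omega_3
+\tfrac12\langle U_1^{-1}\dd U_1\wedge\dd U_2U_2^{-1}\rangle
+\tfrac12\langle X^{-1}\dd X\wedge\dd U_3U_3^{-1}\rangle.
\label{omega}
\ee
In our examples each $\cC_k$ is a Riemannian symmetric space, so we call the points of $\cM$ \emph{triangles}. The maps $X,Y$ will take values in $G$, the action of $G$ will be proper, and the scalar matrices $U(1)\subset G$ will act trivially. A triangle is \emph{regular} if its stabilizer is $U(1)$.

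We use the following results of Alekseev, Malkin and Meinrenken \cite{AMM}. The first three do not require compactness; see \cite{ABM} for general groups, and \cite{BY, Meinrenken} for classes outside the identity component.
\begin{itemize}
\item[(Q1)] The triple $(\cM,\omega,\Phi)$ is quasi-Hamiltonian. That is, $\omega$ is invariant, $-\dd\omega$ is the pull-back of the Cartan $3$-form by $\Phi$, and
\be
\omega(\underline\xi,\cdot)=\tfrac12\langle\Phi^{-1}\dd\Phi+\dd\Phi\,\Phi^{-1},\xi\rangle,\qquad
\ker\omega=\{\underline\xi\mid\Ad_\Phi\xi=-\xi\}.
\label{axioms}
\ee
The same holds for two classes, and the construction \eqref{omega} is associative.
\item[(Q2)] The maps $b_1(U)=(U_1U_2U_1^{-1},U_1,U_3)$ and $b_2(U)=(U_1,U_2U_3U_2^{-1},U_2)$ preserve $\omega$ and $\Phi$, permute the classes, and satisfy the braid relation.
\item[(Q3)] For a class $\cO\ni\Phi_0$, the \emph{reduced space} $Z=\Phi^{-1}(\cO)/G$ is Hausdorff. Its regular points form an open subset, which is a symplectic manifold of dimension $\dim\cM+\dim\cO-2\dim G+2$. The symplectic form pulls back to the restriction of $\omega$ to $\Phi^{-1}(\Phi_0)$.
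\item[(Q4)] For classes in $SU(N)$ the space $Z$ is connected.
\end{itemize}
The half twist $S=b_1b_2b_1$ satisfies
\be
S(U)=(XU_3X^{-1},U_1U_2U_1^{-1},U_1),\qquad X\circ S=U_1YU_1^{-1},\qquad Y\circ S=X,
\label{S}
\ee
and $S^2$ is conjugation by $\Phi$.

The free systems on $\cM$ are the well-known bending flows \cite{Goldman86, Treloar}. For a smooth class function $h$ on an invariant open subset of $G$, define $\nabla h$ by $\dd h=\langle\nabla h,\dd g\,g^{-1}\rangle$.

\begin{LEMMA}
\label{L_bend}
Conjugation of $U_1$ and $U_2$ by $e^{t\nabla h(X)}$ is a complete flow which preserves $X$ and $\Phi$. It descends to the Hamiltonian flow of $h(X)$ on $Z$. The same holds for $h(Y)$, with $U_2$ and $U_3$ conjugated by $e^{t\nabla h(Y)}$.
\end{LEMMA}

\begin{proof}
The element $\nabla h(X)$ is fixed by $\Ad_X$, so $X$ is constant along the flow. Hence the generator annihilates $\omega_3$ and the last term of \eqref{omega}. By \eqref{axioms} for $\cC_1\times\cC_2$, its contraction with the other terms is $\dd h(X)$. The statement for $Y$ follows by associativity.
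\end{proof}

In particular, the class functions of $X$ Poisson commute, and so do those of $Y$.

Next, let $g\mapsto g^\sharp$ be an anti-automorphism of $\hat G$ preserving $\langle\,,\rangle$ and each of the classes $\cC_k$ and $\cO$. By \eqref{omega} and associativity, the map $U\mapsto(U_3^\sharp,U_2^\sharp,U_1^\sharp)$ reverses the sign of $\omega$. It sends $\Phi$ to $\Phi^\sharp$. Composing it with $S$, we get an anti-symplectic map $\varrho$ of $Z$ with
\be
X\circ\varrho=U_3^\sharp X^\sharp(U_3^\sharp)^{-1},\qquad Y\circ\varrho=Y^\sharp.
\label{rho}
\ee
This lets us find the reduced symplectic forms by Wolpert's reflection argument \cite{Wolpert}.

\begin{LEMMA}
\label{L_Darboux}
Let $Q\subset\bR^n$ be open, and let $\Omega$ be a symplectic form on $Q\times\bR^n$, with coordinates $(\lambda,\theta)$, for which the Hamiltonian vector field of each $\lambda_a$ is $-\partial/\partial\theta_a$. Suppose that an anti-symplectic diffeomorphism preserves $\lambda$ and a function $f_0(\lambda)+\sum_af_a(\lambda)\cosh\theta_a$ with $f_1,\dots,f_n>0$. Then $\Omega=\sum_a\dd\lambda_a\wedge\dd\theta_a$. The same holds on $Q\times\bT^n$ with $\cos\theta_a$ in place of $\cosh\theta_a$.
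\end{LEMMA}

\begin{proof}
The closed form $\Omega'=\Omega-\sum_a\dd\lambda_a\wedge\dd\theta_a$ is annihilated by every $\partial/\partial\theta_a$, so it is pulled back from $Q$. The diffeomorphism reverses these vector fields, whence it has the form $\theta\mapsto c(\lambda)-\theta$. The invariance of the given function forces $c=0$. The diffeomorphism therefore both preserves $\Omega'$ and reverses its sign.
\end{proof}

\section{Reduction to the hyperbolic RS system}
\label{S3}
Let $G=GL(n,\bC)$, viewed as a real group, with $\langle\xi,\eta\rangle=\mathrm{Re}\,\tr(\xi\eta)$. Let $\hat G=G\cup G\sigma$, where $\sigma^2=1$ and $\sigma g\sigma=(g^*)^{-1}$. Conjugation by $g\in G$ sends $W\sigma$ to $gWg^*\sigma$. The class of $\sigma$ is therefore
\be
\cC=\{P\sigma\mid P=P^*>0\}\cong GL(n,\bC)/U(n).
\ee
We take $\cC_1=\cC_2=\cC_3=\cC$. A triangle is then a triple of positive definite matrices, and
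\be
X=P_1P_2^{-1},\qquad Y=P_2P_3^{-1},\qquad \Phi=P_1P_2^{-1}P_3\,\sigma.
\ee

\subsection{The moment map constraint}
Suppose that $T\in G$ satisfies $T-T^*=2\ri FF^*$ with a column vector $F\neq0$. Its eigenvalues have arguments in $[0,\pi]$, and we denote the sum of these arguments by $\mathrm{Arg}(T)$. Under $T\mapsto gTg^*$ this sum varies continuously and is constant modulo $2\pi$, so it is invariant. Define
\be
\cO_\mu=\{\tau^{-1}T\sigma\mid T\in G,\ T-T^*=2\ri FF^*\text{ for some }F\neq0,\ \mathrm{Arg}(T)=n\mu\}.
\ee

\begin{LEMMA}
The set $\cO_\mu$ is a single class.
\end{LEMMA}

\begin{proof}
Regard $T=T_0+\ri FF^*$, with $T_0$ Hermitian, as a sesquilinear form. If $T_0$ is non-degenerate on $F^\perp$, we split off its $T_0$-orthogonal complement. This shows that $T$ is congruent to $1_{n-1-k}\oplus(-1_k)\oplus e^{\ri\phi}$ with $0<\phi<\pi$, and $\mathrm{Arg}(T)=k\pi+\phi$.

Otherwise, since $T$ is invertible, there is an $e\in F^\perp$ with $T_0e=F$. Choose $e'$ with $F^*e'=1$, and add a multiple of $e$ to it so that $e'^*T_0e'=0$. The $T_0$-orthogonal complement of $e$ and $e'$ lies in $F^\perp$. Hence $T$ is congruent to $1_{n-2-k}\oplus(-1_k)\oplus\left[\begin{smallmatrix}0&1\\1&\ri\end{smallmatrix}\right]$, and $\mathrm{Arg}(T)=(k+1)\pi$. Every number in $(0,n\pi)$ arises from exactly one of these normal forms.
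\end{proof}

\subsection{The reduced system}
Recall Ruijsenaars' Lax matrix \cite{R88},
\be
L_{ab}=\frac{\ri\sin(\mu)\sqrt{d_ad_b}}{\sinh(\ri\mu+\lambda_a-\lambda_b)},\qquad d_a=e^{\theta_a}u_a.
\label{L}
\ee
By Cauchy's formula its principal minors are
\be
L_I=\prod_{a\in I}d_a\prod_{a,b\in I,\ a<b}\Big(1+\frac{\sin^2\mu}{\sinh^2(\lambda_a-\lambda_b)}\Big)^{-1}.
\label{minors}
\ee
In particular $L>0$ and $(L^{-1})_{aa}=e^{-\theta_a}u_a$.

\begin{THEOREM}
\label{T_RS}
For every $\mu\in(0,\pi)$ all points of $Z=\Phi^{-1}(\cO_\mu)/G$ are regular, and
\be
(\lambda,\theta)\mapsto(P_1,P_2,P_3)=\big(\diag(e^{2\lambda_1},\dots,e^{2\lambda_n}),\,1,\,L\big)
\label{gauge}
\ee
induces a symplectomorphism of $\cP_A$ onto $Z$. The class functions of $X$ reduce to functions of the positions, and those of $Y$ to spectral invariants of $L$. In particular, $\half\tr(Y+Y^{-1})$ reduces to $H_A$. The half twist $S$ reduces to the self-duality map $(X,L)\mapsto(L,X^{-1})$.
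\end{THEOREM}

\begin{proof}
Using $G$ we arrange $P_2=1$. Then $P_1=X$, and we write $L=P_3=Y^{-1}$. The remaining freedom is conjugation by $U(n)$. Since $XL$ has positive eigenvalues, the condition $\mathrm{Arg}(\tau XL)=n\mu$ is automatic. The constraint is thus Ruijsenaars' commutation relation
\be
\tau XL-\tau^{-1}LX=2\ri FF^*.
\label{comm}
\ee
If $Xe=xe$ with $e\neq0$, then \eqref{comm} gives $|F^*e|^2=x\sin(\mu)\,e^*Le>0$. So the spectrum of $X$ is simple and $F$ is a cyclic vector. We may therefore take $X$ as in \eqref{gauge} and all $F_a>0$. Solving \eqref{comm} entrywise gives \eqref{L} with $d_a=L_{aa}$, and the stabilizer is $U(1)$ because no entry of $L$ vanishes. Conversely, \eqref{L} is positive definite and satisfies \eqref{comm}. Hence \eqref{gauge} is a smooth bijection onto $Z$. Its inverse is given by smooth invariant functions.

The gradient of the class function $\lambda_a$ is $\half E_{aa}$, where $E_{aa}$ is a matrix unit. Up to the action of $G$, its bending flow is $L\mapsto e^{-tE_{aa}/2}Le^{-tE_{aa}/2}$, that is, $\theta_a\mapsto\theta_a-t$. Moreover, $\half\tr(L+L^{-1})=H_A$.

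Now put $g^\sharp=\bar g^{-1}$ and $\sigma^\sharp=\sigma$. Then $(W\sigma)^\sharp=W^T\sigma$, so $\cC$ and $\cO_\mu$ are preserved. On matrices with positive spectrum, both $\sharp$ and conjugation by an element of $G\sigma$ invert the eigenvalues. By \eqref{rho}, the map $\varrho$ preserves the spectrum of $X$ and inverts that of $Y$. Thus it preserves $\lambda$ and $H_A$, and Lemma \ref{L_Darboux} applies.

Finally, $S(X,1,L)=(XLX,X^2,X)$, which $X^{-1}\in G$ moves to $(L,1,X^{-1})$.
\end{proof}

By Lemma \ref{L_bend}, along the flow of $H_A$ the numbers $e^{2\lambda_a(t)}$ are the eigenvalues of $Xe^{t(L-L^{-1})}$. This solution formula and the canonicity of the duality map are theorems of Ruijsenaars \cite{R88}, who proved the latter by scattering theory. Here both are consequences of the reduction.

\subsection{Link to the Kazhdan--Kostant--Sternberg reduction}
Let $\cU$ be the set of $\xi\in\mfu(n)$ such that the eigenvalues of $-\ri\xi$ lie in $(-\pi,\pi)$ and differ by less than $\pi$. Put $\cN=\Phi^{-1}(\exp(\cU)\sigma)$. The equation $\Phi=e^\xi\sigma$ says that $P_2^{-1}P_3=P_1^{-1}e^\xi$ is a polar decomposition. So $\cN$ is an open set of pairs $(P_2,P_3)$, and $e^\xi$ is the Thomas--Wigner rotation produced by the boosts $P_2^{-1}$ and $P_3$.

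\begin{THEOREM}
\label{T_KKS}
The manifold $\cN$ carries a $U(n)$-invariant symplectic form with moment map $\xi$, for which the bending flows are Hamiltonian. If $n\mu<\pi$, its Marsden--Weinstein reduction at the Kazhdan--Kostant--Sternberg value $\xi_0=\ri\mu(nE_{nn}-1)$ is the hyperbolic RS system.
\end{THEOREM}

\begin{proof}
Write $\mfg=\mfu(n)\oplus\mfp$, with $\mfp$ the Hermitian matrices. At a point of $\cN$ the operator $\Ad_\Phi$ equals $\Ad_{e^\xi}$ on $\mfu(n)$ and $-\Ad_{e^\xi}$ on $\mfp$, and $1+\Ad_{e^\xi}$ is invertible. Hence $1-\Ad_\Phi$ is invertible on $\mfp$. It follows that $\Phi$ is transversal to $U(n)\sigma$ and that $T\cM=T\cN\oplus\underline\mfp$. By \eqref{axioms} the two summands are $\omega$-orthogonal and $\ker\omega\subset\underline\mfp$. So $\omega|_\cN$ is non-degenerate, and $\cN$ is a quasi-Hamiltonian $U(n)$-space with moment map $e^\xi$.

The exponential map is a diffeomorphism on $\cU$. By \cite[Section 3]{AMM} there is then a $2$-form $\varpi$ on $\mfu(n)$ such that $\omega|_\cN-\xi^*\varpi$ is symplectic with moment map $\xi$. The term $\xi^*\varpi$ is annihilated by vectors tangent to the fibers of $\xi$. It therefore affects neither the bending flows nor the reduced form.

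If $n\mu<\pi$, then $\xi_0\in\cU$ and $e^{\xi_0}\sigma\in\cO_\mu$. An element of $G$ fixing $e^{\xi_0}\sigma$ commutes with its square $e^{2\xi_0}$, hence with $e^{\xi_0}$, and so it is unitary. Thus the two reduced spaces coincide, and Theorem \ref{T_RS} applies.
\end{proof}

\section{The action of the modular group}
\label{S4}
By (Q2), the braids act symplectically on $\cP_A$. In the gauge $P_2=1$,
\be
b_1(X,L)=(X,X^{-1/2}LX^{-1/2}),\qquad b_2(X,L)=(L^{1/2}XL^{1/2},L).
\ee
Since $S^4$ acts trivially, this is an action of $SL(2,\bZ)$, with
\be
b_1=\begin{bmatrix}1&0\\-1&1\end{bmatrix},\qquad
b_2=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
S=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\ee
Fix $p\in\cP_A$. Given a primitive vector $\gamma\in\bZ^2$, choose $\Gamma\in SL(2,\bZ)$ with first row $\gamma$, and set
\be
\ell_a(\gamma)=2\lambda_a(\Gamma p),\qquad \ell_{ab}=\ell_a-\ell_b,\qquad |\gamma|=|\gamma_1|+|\gamma_2|.
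\ee
This does not depend on the choice of $\Gamma$, because $b_1$ preserves $\lambda$. Moreover, $\ell_a(-\gamma)=-\ell_{n+1-a}(\gamma)$. The symbol $\sum_{\pm\gamma}$ denotes a sum over the primitive vectors up to sign.

\subsection{Proper discontinuity}
Define
\be
f(\gamma)=\sum_{a=1}^{n-1}\big(\ell_1(\gamma)+\dots+\ell_a(\gamma)\big),\quad
\varepsilon(\gamma)=\sum_{a=1}^{n-1}\ln\Big(1+\frac{\sin^2\mu}{\sinh^2(\ell_{a,a+1}(\gamma)/2)}\Big).
\ee
We claim that, whenever $\det(\gamma,\gamma')=\pm1$ and $k\in\bZ$,
\be
f(\gamma')+f(k\gamma-\gamma')-kf(\gamma)\geq\varepsilon(\gamma).
\label{convex}
\ee
By symmetry we may assume that $\gamma$ and $\gamma'$ are the rows of some $\Gamma\in SL(2,\bZ)$. Let $\Gamma p=(X,L)$, in the gauge \eqref{gauge}. The numbers $e^{\ell_a(\gamma')}$ are the eigenvalues of $L$, and the $e^{\ell_a(k\gamma-\gamma')}$ are those of $X^{k/2}L^{-1}X^{k/2}$. For a positive matrix, the product of the $a$ largest eigenvalues is at least the principal minor indexed by $I=\{1,\dots,a\}$. By Jacobi's identity and \eqref{minors},
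\be
L_I(L^{-1})_I=\frac{L_IL_{I^c}}{\det L}=\prod_{b\leq a<c}\Big(1+\frac{\sin^2\mu}{\sinh^2(\ell_{bc}(\gamma)/2)}\Big),
\ee
and \eqref{convex} follows.

As in the work of McShane and Rivin \cite{MR}, we now use that a convex function has finite total curvature. Let $\cF_0$ be the sequence $(1,0),(0,1)$. Obtain $\cF_{t+1}$ from $\cF_t$ by inserting $\gamma+\gamma'$ between all consecutive $\gamma,\gamma'$. Consecutive vectors have determinant $1$, and every primitive vector of the first quadrant eventually appears.

\begin{LEMMA}
\label{L_sum}
There is a constant $C_0$, depending continuously on $(p,\mu)$, such that
\be
\sum_{\pm\gamma}|\gamma|\,\varepsilon(\gamma)\leq C_0,\qquad
f(\gamma)+f(\gamma')-f(\gamma+\gamma')\leq\frac{C_0}{|\gamma+\gamma'|},
\label{bounds}
\ee
the latter for all consecutive $\gamma,\gamma'$ in any $\cF_t$.
\end{LEMMA}

\begin{proof}
To each consecutive pair in $\cF_t$ attach the linear functional on $\bR^2$ that agrees with $f$ on this pair. Call its value at $(-1,1)$ the slope. The neighbors of an interior $\gamma\in\cF_t$ satisfy $\gamma_-+\gamma_+=k\gamma$ for some $k$. The functionals on the two sides of $\gamma$ differ by $\delta(\gamma)\det(\gamma,\cdot)$, where
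\be
\delta(\gamma)=f(\gamma_-)+f(\gamma_+)-kf(\gamma)\geq\varepsilon(\gamma).
\ee
So the slope increases by $|\gamma|\delta(\gamma)$ at $\gamma$. By \eqref{convex}, the first slope $f(t,1)-(t+1)f(1,0)$ is at least $-f(0,-1)-f(1,0)$. Likewise, the last slope is at most $f(0,1)+f(-1,0)$. Hence
\be
\sum|\gamma|\,\delta(\gamma)\leq f(1,0)+f(-1,0)+f(0,1)+f(0,-1).
\ee
For a newly inserted vector $k=1$, which gives the second bound. The first follows by letting $t\to\infty$ and applying the result to both $p$ and $Sp$.
\end{proof}

\begin{THEOREM}
\label{T_proper}
The group $SL(2,\bZ)$ acts properly discontinuously on $\cP_A$.
\end{THEOREM}

\begin{proof}
If $p$ and $\Gamma p$ lie in a given compact set, then $\varepsilon$ is bounded away from zero on both rows of $\Gamma$. By \eqref{bounds}, only finitely many $\Gamma$ are possible.
\end{proof}

\subsection{A sum rule over the orbits}
Put $m=n(n-1)/2$, and define
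\be
h(\gamma)=\sum_{a<b}\arctan\frac{\sin2\mu}{e^{\ell_{ab}(\gamma)}-\cos2\mu},\qquad
s(\gamma)=\max_ae^{-\ell_{a,a+1}(\gamma)}.
\ee
We also apply $f$, $h$ and $s$ to matrices with positive eigenvalues $e^{\ell_1}>\dots>e^{\ell_n}$. We have $s\sin^2\mu\leq\varepsilon$, and $h=O(s\sin2\mu)$ for $s\leq1/2$. So by \eqref{bounds} the series $\sum s(\gamma)$ and $\sum h(\gamma)$ converge, locally uniformly in $(p,\mu)$.

To evaluate the second series we use Bowditch's telescoping method \cite{Bowditch}, for which we need a suitable cocycle. With $F$ from \eqref{comm}, let
\be
K(B)=\det(F,BF,\dots,B^{n-1}F),\qquad
\Psi(X,L)=\tau^{-2m}\frac{K(L)/K(X)}{|K(L)/K(X)|}.
\ee
The relation \eqref{comm} is invariant under $(X,L,F)\mapsto(L^T,X^T,\bar F)$. Hence $F$ is cyclic for $L$ as well as for $X$, and $\Psi$ is a well-defined function on $\cP_A$. It is invariant under this symmetry.

\begin{LEMMA}
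\label{L_cocycle}
We have $\Psi(p)=\Psi(b_1^{-1}p)\Psi(b_2p)$ and $\Psi(p)\Psi(Sp)=e^{\ri m(\pi-2\mu)}$.
\end{LEMMA}

\begin{proof}
The function $K$ is homogeneous of degree $m$. It does not change if we add to $B$ a matrix with range $\bC F$. So \eqref{comm} gives
\be
K(XL)=\tau^{-2m}K(LX),\qquad K(XLX^{-1})=\tau^{-2m}K(L).
\ee
At the points $b_1^{-1}p$, $b_2p$ and $Sp$, the vector $F$ is replaced by $X^{1/2}F$, $L^{1/2}F$ and $X^{-1}F$, respectively. Up to positive factors, the ratio $K(L)/K(X)$ then becomes
\be
\frac{K(LX)}{K(X)},\qquad\frac{K(L)}{K(XL)},\qquad\frac{(-1)^mK(X)}{K(XLX^{-1})}.
\ee
Both identities follow.
\end{proof}

\begin{LEMMA}
\label{L_phase}
Let $c>0$. Suppose that $(X,L)\in\cP_A$ satisfies $s(X)\leq e^{-c}$ and $f(X)+f(L)-f(XL)\leq c/2$. Then
\be
\Psi(X,L)=e^{\ri h(X)+\ri h(L)}+O(s(L)),
\ee
with a constant depending only on $n$, $\mu$ and $c$.
\end{LEMMA}

\begin{proof}
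We may assume that $s=s(L)$ is small, so that $h(L)=O(s)$. We work in the gauge \eqref{gauge}, write $x_a=e^{2\lambda_a}$, and let $x_I$ and $d_I$ denote products over $I$.

We first show that $d_{a+1}/d_a=O(s)$. By \eqref{minors}, $L_I$ is comparable with $d_I$. The sum $E_a=\sum_{|I|=a}L_I$ equals $1+O(s)$ times the product of the $a$ largest eigenvalues of $L$. Hence the decreasing rearrangement of $d_1,\dots,d_n$ is comparable with the eigenvalues, and it suffices to show that the $d_a$ are already decreasing. If they are not, then $L_{I_0}=O(s)E_a$ for some $I_0=\{1,\dots,a\}$. The product of the $a$ largest eigenvalues of $XL$ is then at most
\be
\sum_{|I|=a}x_IL_I\leq x_{I_0}E_a\big(e^{-c}+O(s)\big).
\ee
So the $a$th summand of $f(X)+f(L)-f(XL)$ is at least $c-O(s)$. The other summands are non-negative, since the norm on exterior powers is submultiplicative. This contradicts the hypothesis.

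Next, consider a vector $e$ and a matrix $M$ with bounded entries, and put $B=M\diag(d_1,\dots,d_n)$. Let $D_k$ be the leading principal minors of the matrix whose columns are $e$ and the first $n-1$ columns of $M$. If the $D_k$ are bounded away from zero, then
\be
\det(e,Be,\dots,B^{n-1}e)=d_1^{n-1}d_2^{n-2}\cdots d_{n-1}\big(D_1\cdots D_n+O(s)\big).
\label{Krylov}
\ee
To see this, let $\Pi$ be the projection along $e$ onto the vectors with vanishing first component. The range of $B-B\Pi$ is spanned by $Be$. By column operations, the determinant therefore equals $e_1$ times the analogous determinant of size $n-1$, formed with the operator $\Pi B$ and the vector $\Pi Be$. We have $\Pi Be=d_1e_1(e'+O(s))$, where $e'$ is the first column of $\Pi M$. The minors attached to $e'$ and the remaining columns of $\Pi M$ are $D_2/e_1,\dots,D_n/e_1$, while $D_1=e_1$. So \eqref{Krylov} follows by induction.

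Conjugation by $\diag(F_1,\dots,F_n)^{-1}$ does not change $K(L)/K(X)$. It turns $F$ into $e=(1,\dots,1)^T$, and $L$ into $B$ with
$M_{ab}=(\tau-\tau^{-1})x_b/(\tau x_a-\tau^{-1}x_b)$. Cauchy's formula gives
\be
D_k=(-1)^{k-1}\frac{L_I}{d_I}\prod_{b<k}\frac{x_b-x_k}{\tau^{-2}x_b-x_k},\qquad I=\{1,\dots,k-1\},
\ee
which is bounded away from zero. The Vandermonde determinant $K(X)$ has the sign $(-1)^m$. Hence, up to $O(s)$, $\Psi$ is the phase of $\prod_{b<k}(1-\tau^2x_k/x_b)^{-1}$, which is $e^{\ri h(X)}$.
\end{proof}

\begin{THEOREM}
\label{T_McShane}
At every point of the phase space of the hyperbolic RS system,
\be
\sum_{\pm\gamma}\ \sum_{a<b}\arctan\frac{\sin2\mu}{e^{\ell_{ab}(\gamma)}-\cos2\mu}
=\frac{n(n-1)}{2}\Big(\frac{\pi}{2}-\mu\Big).
\label{McShane}
\ee
At the sine-Gordon coupling $\mu=\pi/2$ we have
\be
\sum_{\pm\gamma}\ \sum_{a<b}\frac{1}{1+e^{\ell_{ab}(\gamma)}}=\frac{n(n-1)}{4}.
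\label{McShane2}
\ee
\end{THEOREM}

\begin{proof}
Write $\Psi(\gamma,\gamma')=\Psi(\Gamma p)$ when $\Gamma$ has the rows $\gamma,\gamma'$. By Lemma \ref{L_cocycle},
\be
\Psi(\gamma,\gamma')=\Psi(\gamma,\gamma+\gamma')\Psi(\gamma+\gamma',\gamma').
\ee
So $\Psi(p)$ is the product of the $\Psi(\gamma,\gamma')$ over the consecutive pairs of $\cF_t$.

The first bound in \eqref{bounds} provides a $c>0$ such that $s(\gamma)\leq e^{-c}$ for all $\gamma$. By the second, for large $t$ Lemma \ref{L_phase} applies to every consecutive pair. By the symmetry of $\Psi$, it applies with the two vectors in either order. Each pair contains a vector inserted at step $t$, and each such vector lies in two pairs and has $|\gamma|>t$. The errors therefore add up to $O(\sum_{|\gamma|>t}s(\gamma))$, which tends to zero. We conclude that
\be
\Psi(p)=\exp\Big(\ri h(1,0)+\ri h(0,1)+2\ri\sum_{\gamma_1,\gamma_2>0}h(\gamma)\Big).
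\ee
Multiply this by the same formula for $Sp$, which covers the second quadrant. Lemma \ref{L_cocycle} then gives \eqref{McShane} modulo $\pi$. Both sides of \eqref{McShane} are continuous on the connected set $\cP_A\times(0,\pi)$, and both vanish at $\mu=\pi/2$. So they are equal. Dividing by $\sin2\mu$ and letting $\mu\to\pi/2$, we obtain \eqref{McShane2} by uniform convergence.
\end{proof}

For $n=2$, \eqref{McShane2} is McShane's identity for the simple closed geodesics on a punctured torus \cite{McShane}, and \eqref{McShane} is its extension to cone tori by Tan, Wong and Zhang \cite{TWZ}. Theorem \ref{T_proper} is also known in that case \cite{Goldman03}. The higher rank identities of \cite{LM} concern a different family, the Hitchin representations.

\section{Reduction to the van Diejen systems}
\label{S5}
Let $N=2n$ and $\alpha_1,\alpha_2,\alpha_3\in(0,\pi)$. By the symmetries of $w$, this only excludes the case $\sin\alpha_1\sin\alpha_2\sin\alpha_3=0$. Put
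\be
c_k=\cos\alpha_k,\qquad\beta=\alpha_4-\mu,\qquad\rho=e^{\ri(\beta+2n\mu)}.
\ee
We assume that $e^{-\ri\beta}$, $e^{\ri\beta}$ and $\rho$ are distinct. A triple of diagonalizable $N\times N$ matrices $U_k$ is called a \emph{solution} if $U_k$ has the eigenvalues $e^{\pm\ri\alpha_k}$, each $n$ times, and
\be
\tau\Phi\ \text{ is similar to }\ e^{-\ri\beta}1_n\oplus e^{\ri\beta}1_{n-1}\oplus\rho.
\label{spec}
\ee
Up to normalization these are the complex conjugacy classes of \cite{EGO, CR}. The next subsection rederives the coordinate chart of \cite{CR} in the form needed to control the real forms.

\subsection{Algebraic properties of the constraint}
For a solution, the matrix $R=\tau\Phi+(\tau\Phi)^{-1}-2\cos\beta$ has rank one, and $\tau R\Phi=\rho R$. Since $U_3^{-1}=2c_3-U_3$, we obtain the Ruijsenaars type relation
\be
\tau XU_3-\tau^{-1}U_3X^{-1}=2\cos\beta-2c_3\tau^{-1}X^{-1}+R.
\label{commBC}
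\ee
Given $\lambda\in\bC^n$, let $x_j=e^{2\lambda_j}$ and $\chi(z)=\prod_j(1-zx_j)$. Define
\be
A(z)=\frac{2\cos\beta-2c_3\tau z}{1-\tau^2z^2},\qquad
\varphi(z)=\rho-A(z)-\big(e^{\ri\beta}-A(z)\big)\frac{\chi(\tau^2z)}{\tau^{N}\chi(z)},
\ee
\be
r_j=2\ri\sin\mu\,\frac{\cosh(2\lambda_j+\ri\alpha_4)-c_3}{\sinh2\lambda_j}\prod_{k\neq\pm j}v(\lambda_j-\lambda_k).
\label{r}
\ee
We call $\lambda$ \emph{generic} if the $x_j$ are distinct, $\tau^2x_jx_k\neq1$ for all $j,k$, and all $r_j\neq0$.

For generic $\lambda$ the function $\varphi$ has no poles at $\tau z=\pm1$, because $\chi(\tau^2z)=\tau^N\chi(z)$ there. It vanishes at infinity. Using
$e^{\ri\beta}-A=-e^{-\ri\beta}(1-2c_3e^{\ri\alpha_4}z+e^{2\ri\alpha_4}z^2)/(1-\tau^2z^2)$
to compute the residues, we find
\be
\varphi(z)=\sum_j\frac{r_j}{1-z/x_j},\qquad\sum_jr_j=\varphi(0)=\rho+\rho^{-1}-2\cos\beta\neq0.
\label{partial}
\ee

\begin{LEMMA}
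\label{L_alg}
(i) If a solution satisfies $\det(1-zX)=\chi(z)$, then
\be
\tr\big(R(1-zX^{-1})^{-1}\big)=\varphi(z).
\label{resolvent}
\ee
In particular, $R_{jj}=r_j$ if $X=\diag(x_j)$ with $\lambda$ generic.

(ii) Conversely, let $X=\diag(x_j)$ with $\lambda$ generic, and let $R$ be of rank one with $R_{jj}=r_j$. Then \eqref{commBC} determines a unique $U_3$. It is diagonalizable with the eigenvalues $e^{\pm\ri\alpha_3}$, each $n$ times, and $\Phi=XU_3$ obeys \eqref{spec}. If $X$ is unitary and $R$ is self-adjoint for some non-degenerate Hermitian form, then $U_3$ is unitary.
\end{LEMMA}

\begin{proof}
(i) Let $B=2c_3-\tau zA$, so that $A+\tau zB=2\cos\beta$. Then \eqref{commBC} reads
\be
(1-zX^{-1})(\tau\Phi-A)-R=\tau^{-1}(U_3-B)(X^{-1}-\tau^2z).
\label{factor}
\ee
Both $A^2-2A\cos\beta+1$ and $B^2-2c_3B+1$ are equal to $D=1-\tau zAB$. Therefore $\det(U_3-B)=D^n$ and $\det(\tau\Phi-A)=D^n(\rho-A)/(e^{\ri\beta}-A)$. Taking determinants in \eqref{factor}, we get
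\be
\chi(z)\,\frac{\rho-A-\tr(R(1-zX^{-1})^{-1})}{e^{\ri\beta}-A}=\tau^{-N}\chi(\tau^2z),
\ee
which is \eqref{resolvent}.

(ii) With $z_j=\tau^{-2}x_j^{-1}$, the relation \eqref{commBC} is equivalent to
\be
\tau\Phi_{jk}=\frac{R_{jk}}{1-z_j/x_k}+A(z_j)\delta_{jk}.
\label{entries}
\ee
Since $\chi(\tau^2z_j)=0$, we have $\varphi(z_j)=\rho-A(z_j)$. By \eqref{partial} and \eqref{entries}, this means that $\tau\Phi R=\tau R\Phi=\rho R$.

Put $\Phi'=(2c_3-U_3)X^{-1}$, so that $\tau\Phi+\tau^{-1}\Phi'=2\cos\beta+R$. Then $\Phi'$ commutes with $\Phi$, which says that $W=U_3(2c_3-U_3)$ commutes with $X$. So $W$ is diagonal. It also commutes with $U_3$, whose off-diagonal entries are non-zero, and is therefore a scalar. The value of $\tr R$ in \eqref{partial} gives $WR=\Phi'\Phi R=R$, whence $W=1$.

It follows that $U_3$ is diagonalizable with eigenvalues $e^{\pm\ri\alpha_3}$, say of multiplicities $n\pm k$. Likewise, on $\ker R$ the matrix $\tau\Phi$ is diagonalizable with eigenvalues $e^{\ri\beta}$ and $e^{-\ri\beta}$, say of multiplicities $n-1+l$ and $n-l$. The equation $\det\Phi=\det U_3$ gives $e^{2\ri k\alpha_3}=e^{2\ri l\beta}$. The integers $k,l$ do not change under small independent variations of $\alpha_3$ and $\beta$, so $k=l=0$.

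Finally, taking the adjoint $\dagger$ of \eqref{commBC} shows that $2c_3-U_3^\dagger$ satisfies it too. By uniqueness, $U_3^\dagger=2c_3-U_3=U_3^{-1}$.
\end{proof}

We turn to the factorizations $X=U_1U_2$ of such a diagonal matrix $X$. Write $U_1=c_1+\ri\sin(\alpha_1)J_1$ with $J_1^2=1$. Read entrywise, the equation $U_2+U_2^{-1}=2c_2$ says that $J_1$ is a direct sum of blocks, indexed by $(a,-a)$, of the form
\be
\begin{bmatrix}\eta_a&p_a\\q_a&-\eta_a\end{bmatrix},\qquad
\eta_a=\frac{c_1\cosh2\lambda_a-c_2}{\ri\sin\alpha_1\sinh2\lambda_a},\qquad p_aq_a=1-\eta_a^2.
\label{blocks}
\ee
Conversely, for any such $J_1$ the blocks of $U_2=U_1^{-1}X$ have determinant $1$ and trace $2c_2$, as required.

\begin{LEMMA}
\label{L_Ham}
For a solution with $X=\diag(x_j)$ and $\lambda$ generic, put
\be
T_j=-\frac{\sin\alpha_1}{2\sin\mu}R_{j,-j}(J_1)_{-j,j}.
\ee
Then $T_aT_{-a}=V_aV_{-a}$, and
\be
\tr\,Y=\sum_j(T_j-V_j)+H_0,\qquad H_0=2\cos\big(\alpha_1+\alpha_4+(n-1)\mu\big)\frac{\sin n\mu}{\sin\mu}.
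\ee
\end{LEMMA}

\begin{proof}
Let $E=U_1^{-1}-e^{\ri\alpha_1}=-\ri\sin(\alpha_1)(J_1+1)$. Its blocks have rank one, and $E_{jj}=(c_2-\cosh(2\lambda_j+\ri\alpha_1))/\sinh2\lambda_j$. Thus
\be
R_{jj}E_{jj}=-2\ri\sin(\mu)V_j,\qquad R_{j,-j}E_{-j,j}=2\ri\sin(\mu)T_j.
\ee
This proves the first claim, and shows that $\tr(RE)=2\ri\sin\mu\sum_j(T_j-V_j)$.

On the other hand, $U_k^{-1}=2c_k-U_k$ and $\tr\,U_k=Nc_k$ imply $\tr\,Y^{-1}=\tr\,Y$. From $\Phi=U_1Y$ and the definition of $R$ we then get
$\tr(RU_1^{-1})=2\ri\sin(\mu)\tr\,Y+2c_1(\rho^{-1}-e^{-\ri\beta})$.
Subtracting $e^{\ri\alpha_1}\tr R$ gives $\tr(RE)=2\ri\sin(\mu)(\tr\,Y-H_0)$.
\end{proof}

\subsection{The hyperbolic system}
Let $C_{jk}=\delta_{j,-k}$, and let $G=U(n,n)$ be the group of the Hermitian form $C$, with $\langle\xi,\eta\rangle=\half\tr(\xi\eta)$. We realize its symmetric space as $\cD=\{J\mid J^2=1,\ CJ>0\}$, and take
\be
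U_1=e^{\ri\alpha_1J_1},\qquad U_2=e^{-\ri\alpha_2J_2},\qquad U_3=e^{\ri\alpha_3J_3}\qquad(J_k\in\cD).
\ee
By the Cartan decomposition, $\bC^N$ is an orthogonal sum of $n$ planes of signature $(1,1)$ that are invariant under $J_1$ and $J_2$. On each plane $X$ has determinant $1$ and trace
\be
2c_1c_2+\sin\alpha_1\sin\alpha_2\,\tr(J_1J_2),
\label{trace}
\ee
where $\tr(J_1J_2)\geq2$, with equality only if $J_1=J_2$ on that plane. Let $Z^\circ$ be the open subset of $Z$ on which all the traces \eqref{trace} exceed $2$.

\begin{THEOREM}
\label{T_hyp}
There is a class $\cO\subset U(n,n)$ obeying \eqref{spec} for which $Z^\circ$ consists of regular points and is symplectomorphic to $\cP_{BC}$, with $\tr\,Y=H_{BC}+H_0$. Suppose that
\be
(c_1-c_2)(c_3-c_4)\geq0,\qquad(c_1,c_3)\neq(c_2,c_4).
\label{repulsive}
\ee
Then $Z^\circ$ is a connected component of $Z$. If in addition $\alpha_1=\alpha_2$, then $Z^\circ=Z$.
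\end{THEOREM}

\begin{proof}
Let $(\lambda,\theta)\in\cP_{BC}$. Then $\lambda$ is generic, $r_{-a}=\bar r_a$, and $\eta_a$ is imaginary. Choose $p_a=q_a>0$ in \eqref{blocks}. The blocks of $CJ_1$ and $CJ_2$ are then Hermitian, with determinant $1$ and positive diagonal, so $J_1,J_2\in\cD$. Take $R=-FF^*C$, where $F$ is determined by
\be
F_a>0,\qquad-F_a\bar F_{-a}=r_a,\qquad T_a=e^{\theta_a}|V_a|.
\ee
Lemma \ref{L_alg} provides $U_3=c_3+\ri\sin(\alpha_3)J_3$, where $J_3^2=1$ and $CJ_3$ is Hermitian.

We must show that $CJ_3>0$. Its signature is constant on $\cP_{BC}$. Choose $\theta$ so that $|F_j|^2=|r_j|$, and let $\lambda_n$ and all $\lambda_a-\lambda_{a+1}$ tend to infinity. Then $|r_j|\to2\sin\mu$. The diagonal of $X^{1/2}U_3X^{-1/2}$ stays bounded, and its other entries are $R_{jk}/(2\sinh(\ri\mu+\lambda_j+\lambda_k))$. So, along a subsequence, $X^{1/2}J_3X^{-1/2}$ tends to a block-diagonal involution $J$ with $J_{j,-j}=1/\sin\alpha_3$. The blocks of $CJ$ have determinant $1$ and positive diagonal. Hence $CJ>0$, and $J_3\in\cD$ throughout.

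The signatures of the eigenspaces of $\Phi$ are also constant on $\cP_{BC}$. So $\Phi$ stays in one class, which we take as $\cO$.

Conversely, at a point of $Z^\circ$ we may assume that $X=\diag(x_j)$ with $\lambda_1\geq\dots\geq\lambda_n>0$. If $Xe=xe$ with $e\neq0$, then $e^*Ce=0$, and \eqref{commBC} gives
\be
e^*CRe=-2x^{-1}\sin\mu\sin\alpha_3\;e^*CJ_3e<0.
\ee
As $CR$ is Hermitian of rank one, the spectrum of $X$ is simple and $R=-FF^*C$. The diagonal elements of $G$ allow us to arrange $p_a=q_a$ and $F_a>0$, after which only $U(1)$ remains. By Lemma \ref{L_alg} the triangle is one of those constructed above. Thus $Z^\circ$ is diffeomorphic to $\cP_{BC}$, and $\tr\,Y=H_{BC}+H_0$ by Lemma \ref{L_Ham}.

The gradient of $\lambda_a$ is $\half(E_{aa}-E_{-a,-a})$. Its bending flow fixes $R$ and multiplies $q_a$ by $e^{-t}$, so it is $\theta_a\mapsto\theta_a-t$. Transposition preserves $G$ and $\cD$. It also preserves the signatures of eigenspaces, and hence $\cO$. The corresponding map $\varrho$ preserves $\lambda$ and $\tr\,Y$, so Lemma \ref{L_Darboux} identifies the symplectic form.

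Now assume \eqref{repulsive}, and apply the residue theorem to the $\ri\pi$-periodic function $w(x)v(2x)^{-1}\prod_kv(x-\lambda_k)$. Its residue at $\lambda_j$ is $\ri\sin(\mu)V_j$. Its limits at $\pm\infty$ and its residues at the zeros of $v(2x)$ do not depend on $\lambda$, and its residue at $\ri\pi/2$ is bounded in $\lambda$. Computing the residue at $0$, we find
\be
-\sum_jV_j=\frac{(c_1-c_2)(c_3-c_4)}{2\sin^2\mu}\prod_{a=1}^n|v(\lambda_a)|^2+O(1).
\ee
Thus $H_{BC}\geq2\sum_a\cosh(\theta_a)|V_a|-O(1)$. On $(0,\infty)$ both $|v|$ and $|w|$ are bounded away from zero and blow up at the origin. So a subset of $\cP_{BC}$ on which $\tr\,X$ and $\tr\,Y$ are bounded is relatively compact. It follows that $Z^\circ$ is closed in $Z$, and hence is a component.

Finally, let $\alpha_1=\alpha_2$, so that $c_3\neq c_4$. By \eqref{trace}, $X$ is always diagonalizable with positive spectrum. At a point outside $Z^\circ$ the polynomial $\chi$ would have a multiple zero at $z=1$. Since $\chi(\tau^2)\neq0$ and $A(1)\neq e^{\ri\beta}$, the function $\varphi$ would have a multiple pole. This contradicts \eqref{resolvent}.
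\end{proof}

\subsection{The compactified system and its self-duality}
Let $\alpha_4=-\kappa$, and suppose that
\be
(n-1)\mu<\kappa<\min\{\alpha-2\alpha_1,\ \alpha-2\alpha_2,\ \alpha-2\alpha_3,\ 2\pi-\alpha\},
\label{range}
\ee
where $\alpha=\alpha_1+\alpha_2+\alpha_3$. This is an open condition on the five couplings, symmetric in $\alpha_1,\alpha_2,\alpha_3$. It implies $\kappa<\alpha_k<\pi-\kappa$ for $k\leq3$, and that the three eigenvalues in \eqref{spec} are distinct. The configuration space is the simplex $\Sigma$ on which the functions
\be
y_0=\frac{\alpha_3+\kappa}{2}-\lambda_1,\quad
y_a=\lambda_a-\lambda_{a+1}-\mu\ \ (0<a<n),\quad
y_n=\lambda_n-\frac{\alpha_3-\kappa}{2}
\ee
are non-negative. Their sum is $\kappa-(n-1)\mu$. For the family of \cite{PG}, the condition \eqref{range} reads $0<\nu<\pi/2-(n-1)\mu$.

We realize $\bC\bP^n$ as the quotient of the sphere $\sum_{a=0}^n|\zeta_a|^2=\kappa-(n-1)\mu$ by $U(1)$, with the symplectic form induced by $\ri\sum_a\dd\zeta_a\wedge\dd\bar\zeta_a$. The equations $y_a=|\zeta_a|^2$ define a toric moment map $\lambda\colon\bC\bP^n\to\Sigma$. Over the interior of $\Sigma$ we put $\theta_a=\arg\zeta_a-\arg\zeta_{a-1}$, and there the form is $\sum_a\dd\lambda_a\wedge\dd\theta_a$.

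Let $G=U(N)$, with $\langle\xi,\eta\rangle=-\half\tr(\xi\eta)$. Let $\cC_k$ and $\cO$ be the classes with the eigenvalues prescribed for a solution. Each $\cC_k$ is a Grassmannian of $n$-planes in $\bC^N$.

\begin{THEOREM}
\label{T_cpt}
Under the condition \eqref{range}, all points of $Z$ are regular and $Z$ is symplectomorphic to $\bC\bP^n$. The eigenvalues of $X$ are $e^{\pm2\ri\lambda_a}$, and $\tr\,Y-H_0$ is a smooth extension of the trigonometric van Diejen Hamiltonian $H_{BC}(\ri\lambda,\ri\theta)$. The half twist $S$ is a symplectomorphism onto the phase space of the system with $\alpha_1$ and $\alpha_3$ interchanged, and it exchanges the spectra of $X$ and $Y$. In particular, the eigenvalues of the Lax matrix $Y$ are $e^{\pm2\ri\hat\lambda_a}$, where $\hat\lambda=\lambda\circ S$ is a global system of action variables.
\end{THEOREM}

\begin{proof}
We use the formulae of this section with $\lambda$ replaced by $\ri\lambda$. For $\lambda\in\Sigma$ the numbers $x_j=e^{2\ri\lambda_j}$ are distinct. By \eqref{range}, the numbers $\alpha_1,\alpha_2,2\lambda_a$ are the sides of a non-degenerate spherical triangle, which means that $-1<\eta_a<1$. Formula \eqref{r} becomes
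\be
r_j=2\sin\mu\,\frac{\cos(2\lambda_j-\kappa)-\cos\alpha_3}{\sin2\lambda_j}\prod_{k\neq\pm j}\frac{\sin(\mu+\lambda_j-\lambda_k)}{\sin(\lambda_j-\lambda_k)}.
\ee
On $\Sigma$ we have $\mu\leq|\lambda_a-\lambda_b|\leq\kappa$ and $\mu<\lambda_a+\lambda_b<\pi-\mu$ for $a\neq b$. Inspecting the factors one by one, we see that
\be
r_a=y_{a-1}f_a^2,\qquad r_{-a}=y_af_{-a}^2,
\ee
with functions $f_j$ that are smooth and positive on all of $\Sigma$.

Let $Q$ be the interior of $\Sigma$ without the hyperplanes $2\lambda_a\in\{\mu,\pi-\mu\}$. Its points are generic. For $\zeta$ lying over $Q$, set
\be
p_a=q_a=-\sqrt{1-\eta_a^2},\qquad R=FF^*,\qquad F_a=\bar\zeta_{a-1}f_a,\qquad F_{-a}=\bar\zeta_af_{-a}.
\ee
By Lemma \ref{L_alg}, this defines a triangle $\psi(\zeta)\in\Phi^{-1}(\cO)$, and $\arg T_a=\theta_a$.

We claim that $\psi$ extends smoothly to $\bC\bP^n$. The denominator of the $(j,k)$ entry in \eqref{entries} is a non-vanishing multiple of $\sin(\mu+\lambda_j+\lambda_k)$. For $j\neq k$ this sine can vanish only if $\{j,k\}=\{a+1,-a\}$, in which case it is $-\sin y_a$. The numerator is then $y_af_{a+1}f_{-a}$, so the entry is smooth and nowhere zero. For $j=k$ the denominator has a simple zero at $\tau x_j=\pm1$. There the product in \eqref{r} equals $1$, so $r_j=-2\cos\beta\pm2c_3$, and the poles of the two terms of \eqref{entries} cancel. This proves the claim. As the classes are compact, the extension takes values in $\Phi^{-1}(\cO)$.

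Each triangle $\psi(\zeta)$ is regular. Indeed, an element of its stabilizer is diagonal, and the non-zero entries $(J_1)_{a,-a}$ and $\Phi_{a+1,-a}$ force it to be a scalar. So $\psi$ induces a smooth map of $\bC\bP^n$ into the regular part of $Z$. By (Q3), this part has dimension $6n^2+(2n^2+2n-2)-8n^2+2=2n$.

For any pair $U_1,U_2$ the space $\bC^N$ splits into invariant planes on which $\det X=1$. Hence the points of $Z$ at which $X$ has the eigenvalues $e^{\pm2\ri\lambda_a}$ with $\lambda\in Q$ form an open set $Z_Q$. By Lemma \ref{L_alg} and \eqref{blocks}, such a point is determined by $\lambda$ and the phases of the $T_a$. So $\psi$ identifies $Q\times\bT^n$ with $Z_Q$, and Lemma \ref{L_Ham} gives the formula for $\tr\,Y$. The gradient of $\lambda_a$ is $\frac{\ri}{2}(E_{aa}-E_{-a,-a})$, and its flow multiplies $q_a$ by $e^{-\ri t}$. Using transposition as before, we infer from Lemma \ref{L_Darboux} that $\psi$ is symplectic over $Q$.

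By density $\psi$ is symplectic everywhere, so it is a local diffeomorphism. Its image is open and compact. All four classes lie in $SU(N)$, so by (Q4) the image is $Z$. Thus $\psi$ is a covering. It has degree one, since it is bijective over $Z_Q$. The statements about $S$ follow from (Q2), \eqref{S} and the symmetry of \eqref{range}.
\end{proof}

\section{Discussion}
\label{S6}
We have obtained the hyperbolic RS system and the hyperbolic and compactified van Diejen systems from a single construction. In each case the phase space consists of the triangles in a symmetric space whose holonomy lies in a small conjugacy class. Two sides of the triangle provide the two commuting families, and the half twist exchanges them.

Some questions remain. We gave the description by an ordinary symplectic reduction only for $n\mu<\pi$; for other couplings our reduction is quasi-Hamiltonian, as is the one in \cite{FK12}. Theorem \ref{T_hyp} excludes the hyperplanes of couplings listed at the beginning of Section \ref{S5}, and for $\alpha_1\neq\alpha_2$ it does not describe the complement of $Z^\circ$. It would be natural to admit indefinite matrices $P_k$ in Section \ref{S3}, which we expect to produce the systems with antiparticles. Finally, we do not know the analogue of Theorem \ref{T_McShane} for the van Diejen systems, nor its quantum counterpart.

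\end{document}
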